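\documentclass{amsart}

\usepackage{amsmath,amssymb}

\def\Z{{\mathbb Z}}
\def\Q{{\mathbb Q}}
\def\F{{\mathbb F}}
\def\Gm{{\mathbb G_m}}
\def\A{{\mathcal A}}
\def\cC{{\mathcal C}}
\def\E{{\mathcal E}}
\def\cG{{\mathcal G}}
\def\cO{{\mathcal O}}
\def\T{{\mathcal T}}
\def\U{{\mathcal U}}
\def\g{{\mathfrak g}}
\def\fk{{\mathfrak k}}
\def\fn{{\mathfrak n}}
\def\fr{{\mathfrak r}}
\def\fs{{\mathfrak s}}
\def\fu{{\mathfrak u}}
\def\fsl{{\mathfrak{sl}}}
\def\G{{\Gamma}}
\def\bh{{\mathbf h}}
\def\Nbar{{\overline{N}}}
\def\sbar{{\overline{\sigma}}}
\def\SL{{\mathrm{SL}}}
\def\MMM{{\mathsf{MMM}}}
\def\cusp{{\mathrm{cusp}}}
\def\DR{{\mathrm{DR}}}

\newcommand\ad{\operatorname{ad}}
\newcommand\Hom{\operatorname{Hom}}
\newcommand\Ext{\operatorname{Ext}}
\newcommand\tr{\operatorname{tr}}

\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
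\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{bigtheorem}{Theorem}

\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\begin{document}

\title[Extensions Missing from Relative Completions]
{Extensions Missing from the Relative Completions of Modular Groups}
\author{Claude}
\date{Autonomous unpublished manuscript}


\maketitle

\tableofcontents

\section{Introduction}

This paper concerns the question of which extensions of motives of modular forms
can be found in the relative completion of a modular group. We show that
infinitely many of the extensions predicted by Beilinson are absent at every
level, although the known obstruction allows them.

Hain \cite{hain:db} identifies extensions of variations of mixed Hodge structure
over a curve with the Deligne--Beilinson cohomology of its relative completion.
He uses this to interpret Brown's periods of double Eisenstein integrals as cup
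products. These products produce, inside the relative completion of
$\SL_2(\Z)$, extensions of $\Q$ by the twists $V_f(d)$ of the motive of a cusp
form $f$. Brown \cite{brown:mmv,brown:ihara} has proposed the same group as a
source for the extensions by all of the motives
\begin{equation}
\label{eqn:M}
M = S^{i_1}V_{g_1}\otimes\dots\otimes S^{i_r}V_{g_r}(d),
\end{equation}
where $g_1,\dots,g_r$ are distinct cuspidal eigenforms of level 1. This would be
a genus one analogue of the Deligne--Ihara conjecture, and a possible approach
to Beilinson's conjecture for tensor products of modular forms. He found one
obstruction: $d$ has to be large enough in terms of the {\em modular degree}
$k=i_1+\dots+i_r$. He conjectured that all other predicted extensions occur, and
proved this for $k\le 1$ \cite[\S1.2.2]{brown:mmv}.

We work in the $\ell$-adic realization, with coefficients in
$\F=\overline{\Q}_\ell$. There one can prove that the predicted extensions exist.
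Denote the relative completion of the principal congruence subgroup $\G(L)$ by
$\cG_L$, and the tannakian category of Galois representations generated by
$\cO(\cG_L)$ and $\F(1)$ by $\MMM_L$. Say that $M$ {\em occurs in level $L$} if
$$
\Ext^1_{\MMM_L}(\F,M)\neq 0.
$$

Write the weight of a modular form $f$ as $w(f)+2$. Let $f_1,\dots,f_k$ be the
list in which each $g_j$ is repeated $i_j$ times, and set $w_j=w(f_j)$. Then $M$
is pure of weight
$$
m = w_1+\dots+w_k+k-2d.
$$
If $k\ge3$ and $M$ occurs, then $m\le 2-k$ (Corollary~\ref{cor:bound}). This is
the sharp form of Brown's obstruction: no better inequality between $m$ and $k$
holds in the group of automorphisms that preserve inertia
(Remark~\ref{rem:sharp}). Call $M$ {\em extremal} if $m=2-k$. Each tensor
product has exactly one extremal twist.

\begin{bigtheorem}
\label{thm:one}
Suppose that $M$ is extremal of modular degree $k\ge 3$ and that
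$$
w_1 > w_2+\dots+w_k.
$$
Then $M$ does not occur in any level. If also
$w_1\le w_2+\dots+w_k+2k-6$, then the rank predicted by Beilinson's conjecture is
positive, and there is a non-split extension of $\F$ by $M$ that is crystalline
at $\ell$ and unramified at all other primes.
\end{bigtheorem}

For each $k\ge 4$, infinitely many $M$ satisfy both inequalities. The first
examples, of weights $-2$ and $-3$, are
$$
V_f\otimes S^3V_\Delta(34) \quad\text{and}\quad V_g\otimes S^4V_\Delta(45),
$$
where $\Delta$ is Ramanujan's form, $f$ has weight $34$ and $g$ has weight $44$.
There are also examples in modular degree $3$, at the central point. If $h$ has
weight $26$, the $L$-function of $V_h\otimes S^2V_\Delta$ has sign $-1$, so that
an extension by $V_h\otimes S^2V_\Delta(24)$ is predicted. The theorem shows that
it does not occur.

Brown's conjecture, in the form stated in \cite[\S1.2.2]{brown:mmv}, therefore
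fails in the $\ell$-adic realization, and raising the level does not repair it.
It also fails for systems of realizations that have an $\ell$-adic component.
Brown himself works with the Betti and de~Rham realizations alone. In that
setting our proof needs the expected, but unproved, independence of the $V_f$.
See the Appendix.

The second result concerns forms whose weights are not dominated by one of
them. Here there is room for the extensions, but commutators fill it. By a
{\em balanced triple product} we mean the extremal twist (of weight $-1$) of one
of the following:
\begin{enumerate}
\item $V_f\otimes V_g\otimes V_h$, where $f,g,h$ are distinct and each of
$w(f),w(g),w(h)$ is at most the sum of the other two;
\item $S^2V_f\otimes V_h$, where $h\neq f$, $w(h)\le 2w(f)$ and
$w(h)\equiv 2 \bmod 4$.
\end{enumerate}
Their $L$-functions have sign $-1$ (cf.\ \cite{harris-kudla}). Extensions by them
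are thus predicted, and the diagonal cycles of Gross, Kudla and Schoen
\cite{gross-kudla,gross-schoen} are expected to supply them.

\begin{bigtheorem}
\label{thm:two}
Suppose that every balanced triple product occurs in level $1$. If $M$ is
extremal of modular degree $k\ge 4$ and $w_j>24k\cdot 4^{k-3}$ for all $j$, then
$M$ does not occur in level $1$.
\end{bigtheorem}

This applies, for example, to the extremal twist of $S^{2n}V_f$ when $n\ge 2$ and
$f$ has large weight. A non-split crystalline extension by this representation
always exists (Proposition~\ref{prop:exist}). So the relative completion of
$\SL_2(\Z)$ cannot contain both the predicted triple product classes and the
predicted symmetric power classes.

Both theorems concern the extremal twist. We do not decide Brown's conjecture
for larger $d$. In particular, the case of Rankin--Selberg convolutions in the
range where the predicted rank is two remains open. Below the extremal weight, a
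derivation may involve pairs of auxiliary cusp forms contracted against each
other, and our argument does not control such terms.

The proofs use Hain's description of the relative completion
\cite{hain:modular}. The decomposition of a derivation into inner and equivariant
parts, and the use of inertia to relate them, are due to Brown
\cite{brown:mmv}. We show that an extremal derivation is determined by its
leading term on the cuspidal generators. In level 1 this term is a sum of trees,
in the sense of Kontsevich \cite{kontsevich}. Theorem~\ref{thm:two} was suggested
by Hain's theorem \cite{hain:torelli} that the image of the Johnson homomorphism
is generated in degree one, and by the relation found by Hain and Matsumoto
\cite{hain-matsumoto:cycle} between the degree one Galois action and the Ceresa
cycle. Neither result is used below.

\section{Conventions}

Fix a prime $\ell$ and set $\F=\overline{\Q}_\ell$. The absolute Galois group of a
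number field $K$ is denoted by $G_K$ and the cyclotomic character by $\chi$.

An {\em eigenform} is a normalized cuspidal Hecke eigenform of level 1. Its Galois
representation $V_f$ is two dimensional, odd, pure of weight $w(f)+1$ and
unramified outside $\ell$. It is crystalline at $\ell$, with Hodge types
$(w(f)+1,0)$ and $(0,w(f)+1)$ \cite{deligne,scholl}. The Zariski closure of the
image of $G_\Q$ contains $\SL(V_f)$ \cite{ribet}.

Affine groups are defined over $\F$. Their Lie algebras are inverse limits of
finite dimensional ones, and all maps between these are continuous. Every affine
group has a Levi subgroup, and each proreductive subgroup can be conjugated into
it by an element of the prounipotent radical \cite{hochschild-mostow}.

The defining representation of $\SL_2$ is $H$. We write $S^w$ for $S^wH$ and set
$$
I(w_1,\dots,w_k) = (S^{w_1}\otimes\dots\otimes S^{w_k})^{\SL_2}.
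$$
We use two facts about products of finite dimensional $\fsl_2$-modules. The
lowering operator is injective on vectors of positive $\fsl_2$-weight, and its
image is a complement of the kernel of the raising operator.

\section{The Galois Action on the Relative Completion}

\subsection{Preliminaries}

Fix $L\ge 1$. Set $\G=\G(L)$ and $K=\Q(\mu_L)$. Then $\G$ is the fundamental group
of a geometrically connected modular curve over $K$ (a stack when $L\le 2$), all
of whose cusps are rational. The base point is the tangent vector
$\partial/\partial q^{1/L}$ at the cusp $\infty$. We identify $H$ with the first
cohomology of the corresponding Tate curve, so that $H=\F\oplus\F(-1)$ as a
$G_K$-module.

The completion $\cG=\cG_L$ of $\G$ relative to $\G\to\SL_2(\F)$ is an extension
$$
1\to\U\to\cG\to\SL_2\to 1
$$
with $\U$ prounipotent. Denote the Lie algebras of $\cG$ and $\U$ by $\g$ and
$\fu$. By \cite[\S3]{hain:modular}, $\fu$ is free pronilpotent and
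\begin{equation}
\label{eqn:h1}
H_1(\fu) = \prod_{w\ge 0} H^1(\G,S^w)^\ast\otimes S^w.
\end{equation}

The group $\cG$ is also the continuous relative completion of the geometric
\'etale fundamental group, so $G_K$ acts on it and (\ref{eqn:h1}) is equivariant
(cf.\ \cite{mem}). The ring $\cO(\cG)$ is a union of finite dimensional
$G_K$-modules. Indeed, for fixed $n$ and $w$, consider the $\G$-modules that have
a filtration of length $n$ whose graded quotients are sums of $S^j$ with
$j\le w$. Their matrix entries span a Galois stable subspace, which is finite
dimensional because $\G$ is finitely generated.

For each cusp $c$ choose a non-trivial unipotent element $\gamma_c\in\G$ that
fixes a representative of $c$. We take $\gamma_\infty$ to be the translation by
$L$. The cuspidal cohomology $H^1_\cusp(\G,S^w)$ consists of the classes that
restrict to zero on every $\langle\gamma_c\rangle$. It is pure of weight $w+1$.
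Its constituents are constituents of the two dimensional representations
attached to newforms of weight $w+2$ \cite{deligne}. The quotient
$H^1/H^1_\cusp$ has weight $2w+2$ and its constituents are characters.

\subsection{The tannakian group}

Let $\MMM_L$ be the tannakian category of $G_K$-modules generated by $\F(1)$ and
the finite dimensional submodules of $\cO(\cG)$. It contains every $V_f$. Its
fundamental group $\A$ acts on $\cG$, and $G_K$ has Zariski dense image in $\A$.
Choose a Levi subgroup $R$ of $\A$, with Lie algebra $\fr$. Denote the Lie algebra
of the prounipotent radical of $\A$ by $\fk$. It acts faithfully on $\g$ by
derivations. The Hochschild--Serre spectral sequence \cite[\S3.4]{hain:db} gives
\begin{equation}
\label{eqn:ext}
\Ext^1_{\MMM_L}(\F,M) = \Hom_R(H_1(\fk),M).
\end{equation}

\begin{lemma}
\label{lem:indep}
For each eigenform $f$, there is a unique simple ideal $\fs_f$ of $\fr$ that acts
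non-trivially on $V_f$. It maps isomorphically onto $\fsl(V_f)$. Distinct
eigenforms give distinct ideals. If $\fs_f$ acts non-trivially on a constituent
$V$ of $H^1(\G,S^w)$, then $V$ is cuspidal and two dimensional, and $w=w(f)$.
\end{lemma}

\begin{proof}
The semi-simple objects of $\MMM_L$ are generated by representations of dimension
$\le 2$. So $[\fr,\fr]$ is a product of copies of $\fsl_2$. At most one of them
acts non-trivially on any given plane, and one does act non-trivially on $V_f$ by
Ribet's theorem. This proves the first two assertions.

If $\fs_f$ acts non-trivially on $V$, then $V$ is two dimensional, and hence
cuspidal. There are isomorphisms $\fsl(V)\cong\fs_f\cong\fsl(V_f)$ of Lie algebras
with $G_K$-action. Comparing Hodge--Tate weights gives $w=w(f)$.

Suppose that $V=V_g$ for an eigenform $g$. There is only one $G_K$-equivariant Lie
algebra isomorphism $\fsl(V_g)\to\fsl(V_f)$, so it is $G_\Q$-equivariant. Thus
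$V_g\cong V_f\otimes\psi$ for a character $\psi$ of $G_\Q$. Taking determinants
shows that $\psi^2=1$. Since $\psi$ is contained in $V_g\otimes V_f^\ast$, it is
crystalline at $\ell$ and unramified elsewhere. Being of finite order, it is
unramified at every prime, and therefore trivial. So $g=f$.
\end{proof}

\subsection{Gradings}

Choose a Levi subgroup of $R\ltimes\cG$ that contains $R$. This gives an
$R$-stable splitting $\cG=\SL_2\ltimes\U$. As an $R\ltimes\SL_2$-module,
$$
H_1(\fu)=\cC\times\prod_{a\ge 2}\E_a,
$$
where
$$
\cC=\prod_w H^1_\cusp(\G,S^w)^\ast\otimes S^w
\quad\text{and}\quad
\E_{w+2}=\big(H^1(\G,S^w)/H^1_\cusp\big)^\ast\otimes S^w.
$$
Lift $H_1(\fu)$ equivariantly to a space of free generators of $\fu$. Give $\fsl_2$
degree $0$, $\cC$ degree $1$ and $\E_a$ degree $a$. This defines an $R$-stable
grading
$$
\g=\fsl_2\times\prod_{n\ge 1}\fu_n.
$$
Denote the derivation that multiplies the degree $n$ part by $n$ by $\deg$.

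The grading of semi-simple objects by weight defines a central element
$\nu\in\fr$, with $d\chi(\nu)=-2$. Let $\bh\in\fsl_2$ act as $-1$ on
$\F\subset H$ and as $+1$ on $\F(-1)$. Then $\nu$ acts on $S^w$ as $w+\bh$.
Evaluating on generators, we see that
\begin{equation}
\label{eqn:weight}
\nu=\ad\bh-\deg \quad\text{on } \g.
\end{equation}

Now fix $M$ as in (\ref{eqn:M}). For each $j$, choose $t_j\in\fs_{g_j}$ with
eigenvalues $\pm1$ on $V_{g_j}$, and set $t=t_1+\dots+t_r$. The module $M$ is
irreducible under $\fs_{g_1}\times\dots\times\fs_{g_r}$. It contains a unique line
on which each $t_j$ acts as $i_j$. Call its non-zero elements the {\em top
vectors} of $M$. They have $t$-eigenvalue $k$.

By Lemma~\ref{lem:indep}, $t$ kills $\fsl_2$ and each $\E_a$, and has eigenvalues
in $\{0,\pm1\}$ on $\cC$. Its $\pm1$ eigenspace in $\cC$ is the direct sum of the
$\pm1$ eigenspaces $\cC_j^\pm$ of the $t_j$. Each $\cC_j^\pm$ is killed by the other
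$t_i$, and is a finite sum of copies of $S^{w(g_j)}$. In particular,
\begin{equation}
\label{eqn:t}
\text{the eigenvalues of $t$ on $\fu_n$ are at most $n$.}
\end{equation}

\subsection{Inertia}

Let $N_c\in\g$ be the logarithm of $\gamma_c$ and $\Nbar_c\in\fsl_2$ its component
of degree $0$. Complete $\Nbar_c$ to an $\fsl_2$-triple with semi-simple element
$\bh_c$, so that $[\bh_c,\Nbar_c]=-2\Nbar_c$. Set
$$
\nu_c=\ad\bh_c-\deg.
$$
At the base point, $\A$ acts on $N_\infty$ through $\chi$. So we may take
$\bh_\infty=\bh$, and $N_\infty$ is killed by $\fk$, by every $\fs_f$ and by
$\nu_\infty+2$. At the other cusps we have the following substitute.

\begin{lemma}
\label{lem:inertia}
After replacing $N_c$ by a conjugate under $\U$, we have
$$
t(N_c)=0,\qquad \nu_c(N_c)=-2N_c,\qquad
\sigma(N_c)\in[\fu,N_c] \text{ for all } \sigma\in\fk.
$$
\end{lemma}

\begin{proof}
Each $\tau\in G_K$ takes $N_c$ to a $\cG$-conjugate of $\chi(\tau)N_c$. Let
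$\A\ltimes\cG$ act on $\g(-1)$. In every $\A$-stable algebraic quotient of $\cG$,
the stabilizer of $N_c$ projects onto a closed subgroup of $\A$ that contains the
image of $G_K$, and hence onto $\A$. Taking Lie algebras and passing to the limit
gives
\begin{equation}
\label{eqn:inertia}
\sigma(N_c)-d\chi(\sigma)N_c\in[\g,N_c]
\quad\text{for all } \sigma\in\fr\ltimes\fk.
\end{equation}
The same argument applies to each conjugate of $N_c$. The centralizer of $\Nbar_c$
in $\fsl_2$ is spanned by $\Nbar_c$, so $[\g,N_c]\cap\fu=[\fu,N_c]$. Since $\fk$ acts
trivially on $\g/\fu$, the third assertion follows.

By (\ref{eqn:weight}), $\nu_c-\nu$ is inner. So $t(N_c)$ and $(\nu_c+2)N_c$ also lie
in $[\fu,N_c]$. The commuting derivations $t$ and $\nu_c$ integrate to an action of
the torus $Z=\Gm\times\Gm$ on $\cG$. Let $Z\ltimes\U$ act on $\g$, twisted by the
square of the second coordinate of $Z$. We have just shown that the stabilizer of
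$N_c$ surjects onto $Z$. A Levi subgroup of this stabilizer is conjugate to $Z$
under $\U$. So $Z$ fixes a $\U$-conjugate of $N_c$.
\end{proof}

From now on, the $N_c$ with $c\neq\infty$ are normalized as in the lemma. Denote the
image of the degree $a$ component of $N_c$ in $\E_a$ by $n_{c,a}$. Its
$\bh_c$-eigenvalue is $a-2$. Since $\E_a$ is a sum of copies of $S^{a-2}$, it is
killed by the raising operator of the triple of $c$.

\begin{lemma}
\label{lem:eis}
For each $a$, the vectors $n_{c,a}$ generate $\E_a$ as an $\fsl_2$-module.
\end{lemma}

\begin{proof}
Suppose that $\phi:\E_a\to S^{a-2}$ is equivariant and kills every $n_{c,a}$.
Extend it by zero on $\fsl_2$, on the other generators and on $[\fu,\fu]$. The result
is a cocycle on $\g$ that vanishes on every $N_c$. Conjugation acts trivially on
cohomology, so its class in $H^1(\G,S^{a-2})$ restricts to zero on every
$\langle\gamma_c\rangle$. This class is therefore cuspidal. By the definition of
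$\E_a$, this means that $\phi=0$.
\end{proof}

\section{Extremal Derivations}

\subsection{The leading term}

The next result is the key to both theorems.

\begin{proposition}
\label{prop:leading}
Suppose that $k\ge 3$ and that $\sigma\in\fk$ has $t$-eigenvalue $k$ and weight
$m\ge 2-k$. Then
$$
\sigma=D+\ad b,
$$
where $D$ kills $\fsl_2$ and is homogeneous of degree $-m$, and where
$b\in\prod_{n\ge k}\fu_n$. The restriction
$$
\sbar:\cC\to\fu_{1-m}
$$
of $D$ is $\fsl_2$-equivariant, and it vanishes only if $\sigma=0$.
\end{proposition}

Since $k>-m$, the derivation $\sigma$ raises degrees by at least $-m$ and $D$ is
its component of that degree. We call $\sbar$ the {\em leading term} of $\sigma$.

\begin{proof}
The restriction of $\sigma$ to $\fsl_2$ is a cocycle with values in $\fu$. By
Whitehead's lemma, it agrees with $\ad b$ for a unique $b\in\fu$ whose
$\fsl_2$-invariant component is zero. Uniqueness implies that $b$ has weight $m$
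and $t$-eigenvalue $k$. By (\ref{eqn:t}), its components have degree $\ge k$. The
derivation $D=\sigma-\ad b$ kills $\fsl_2$, and so commutes with its action. It has
weight $m$. By (\ref{eqn:weight}) it is homogeneous of degree $-m$, and it has
eigenvalue $m$ for every $\nu_c$.

Suppose that $y\in\fu$ is non-zero and satisfies $t(y)=ky$ and $\nu_c(y)=my$. Let
$y_n$ be its non-zero component of least degree. Then $n\ge k$, so the
$\bh_c$-eigenvalue $n+m$ of $y_n$ is positive. Consequently:
\begin{equation}
\label{eqn:lowest}
\text{the component of least degree of $[y,N_c]$ is } [y_n,\Nbar_c]\neq 0.
\end{equation}

Now assume that $\sbar=0$. We prove by induction on $a$ that $D$ kills $\E_a$.
Suppose that it kills all generators of degree $<a$. For each cusp $c$,
Lemma~\ref{lem:inertia} gives $y\in\fu$ with
$$
D(N_c)=[y,N_c].
$$
By projecting to an eigenspace, we may assume that $t(y)=ky$ and $\nu_c(y)=my$. The
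left hand side vanishes in degrees $<a-m$, and its component of degree $a-m$ is
$D(n_{c,a})$. By (\ref{eqn:lowest}), $y$ vanishes in degrees $<a-m$. Therefore
$$
D(n_{c,a})=[y_{a-m},\Nbar_c].
$$
This vector is killed by the raising operator and lies in the image of the
lowering operator, so it is zero. Lemma~\ref{lem:eis} now implies that
$D(\E_a)=0$.

Thus $D=0$ and $\sigma=\ad b$. Since $\sigma(N_\infty)=0$, statement
(\ref{eqn:lowest}) with $c=\infty$ shows that $b=0$.
\end{proof}

\begin{corollary}
\label{cor:bound}
Suppose that $k\ge 3$ and that $M$ is an $R$-submodule of $\fk$. Then $m\le 2-k$.
If $m=2-k$, the leading term of a top vector of $M$ is non-zero. It factors through
the projection of $\cC$ onto $\bigoplus\cC_j^-$ and takes values in the Lie algebra
generated by $\bigoplus\cC_j^+$. Moreover, $I(w_1,\dots,w_k)\neq 0$.
\end{corollary}

\begin{proof}
Suppose that $m\ge 2-k$ and let $\sigma$ be a top vector. The map
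$\sbar:\cC\to\fu_{1-m}$ is non-zero and raises $t$-eigenvalues by $k$. The
eigenvalues of $t$ are $\ge -1$ on its source and $\le 1-m$ on its target. So
$m=2-k$. It also follows that $\sbar$ is non-zero only on the $-1$ eigenspace, and
that its values are combinations of Lie words of length $k-1$ in the $+1$
eigenspace.

Choose $j$ such that $\sbar(\cC_j^-)\neq 0$. Since $\sigma$ has eigenvalue $i_l$
under each $t_l$, the words in $\sbar(\cC_j^-)$ have $i_j-1$ letters in $\cC_j^+$ and
$i_l$ letters in $\cC_l^+$ for $l\neq j$. So there is a non-zero equivariant map from
one of $S^{w_1},\dots,S^{w_k}$ to the tensor product of the others. Since these
modules are self dual, $I(w_1,\dots,w_k)\neq0$.
\end{proof}

\subsection{Existence of the extensions}

Suppose that $M$ has weight $m\le -2$ and modular degree $k\ge 1$. Let $M^+$ be the
subspace fixed by complex conjugation $F_\infty$. Set
$$
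\rho(M)=\dim M_\DR/F^0M_\DR-\dim M^+.
$$
This is the dimension of the target of Beilinson's regulator, and so is the rank
that his conjecture predicts \cite{beilinson}. The Bloch--Kato Selmer group
$H^1_f(\Q,M)$ classifies extensions of $\F$ by $M$ that are crystalline at $\ell$
and unramified elsewhere. Neither $M$ nor $M^\ast(1)$ has Galois invariants. So
Poitou--Tate duality, in the form given in \cite[Chapt.~II, \S2.2]{fpr}, states
that
\begin{equation}
\label{eqn:pt}
\dim H^1_f(\Q,M)-\dim H^1_f(\Q,M^\ast(1))=\rho(M).
\end{equation}

\begin{proposition}
\label{prop:exist}
Suppose that $M$ is extremal. Then $\dim H^1_f(\Q,M)\ge\rho(M)\ge 1$ in each of
the following cases:
\begin{enumerate}
\item $2\le w_1-(w_2+\dots+w_k)\le 2k-6$;
\item $M$ is a twist of $S^{2n}V_f$ with $n\ge 2$.
\end{enumerate}
\end{proposition}

\begin{proof}
In both cases $k\ge4$, so $m\le-2$ and the first inequality follows from
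(\ref{eqn:pt}). Let $\mu$ be the sum of the Hodge numbers $h^{p,q}(M)$ with $p<0$ and
$q<0$. Since $p+q=2-k$, these are the types with $|p-q|\le k-4$. Hodge symmetry
gives $\dim M_\DR/F^0=(\dim M+\mu)/2$, so that
$$
\rho(M)=(\mu-\tr F_\infty)/2.
$$

In the first case, $f_1$ appears only once in the list, so $\tr F_\infty=0$. There is
a Hodge type with
$$
p-q=(w_1+1)-\sum_{j\ge 2}(w_j+1)=w_1-\sum_{j\ge2}w_j-(k-2).
$$
This lies between $4-k$ and $k-4$, so $\mu>0$.

In the second case, the middle Hodge type shows that $\mu\ge 1$. The trace of
$F_\infty$ on $S^{2n}V_f$ is $1$, and the extremal twist $d=nw(f)+2n-1$ is odd. So
$\tr F_\infty=-1$ on $M$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:one}]
If $M$ occurs in level $L$, then it is a submodule of $\fk$, by (\ref{eqn:ext}) and
the reductivity of $R$. But $I(w_1,\dots,w_k)=0$ when $w_1>w_2+\dots+w_k$, which
contradicts Corollary~\ref{cor:bound}. Since the $w_j$ are even, the remaining
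assertions follow from the first case of Proposition~\ref{prop:exist}.
\end{proof}

\section{Trees}

In the rest of the paper, $L=1$. Then $\cC$ is the product, over all eigenforms
$h$, of the spaces
$$
\cC_h=V_h^\ast\otimes S^{w(h)}.
$$
The module $\E_a$ is a single copy of $S^{a-2}$ when $a\ge4$ is even, and is zero
otherwise. Write $N$ for $N_\infty$ and $N_{(a)}$ for its component of degree $a$.

\subsection{The symplectic form}

Since every $\fs_h$ kills $N$, we have $N_{(1)}=0$. For the same reason, the
$\fsl_2$-invariant component of $N_{(2)}$ has the form
$$
\omega=\sum_h\omega_h,\qquad \omega_h\in(\Lambda^2\cC_h)^{\SL_2}.
$$
The space $(\Lambda^2\cC_h)^{\SL_2}$ is a line. It is spanned by the product of the
alternating tensor of $V_h^\ast$ and the invariant symmetric tensor of $S^{w(h)}$,
which is non-degenerate. The following fact is implicit in \cite{brown:mmv}.

\begin{lemma}
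\label{lem:omega}
Each $\omega_h$ is non-zero.
\end{lemma}

\begin{proof}
Let $\fn=\cC_h\oplus(\Lambda^2\cC_h)^{\SL_2}$ be the corresponding Heisenberg quotient
of $\fu$. Write the image of $\gamma\in\G$ in $\exp\fn\rtimes\SL_2$ as
$\exp(\xi(\gamma)+\eta(\gamma))\gamma$, where $\xi$ has degree $1$ and $\eta$ has
degree $2$. Then $\xi$ is a cocycle that represents the tautological class in
$V_h^\ast\otimes H^1(\G,S^{w(h)})$, and
$$
\delta\eta=-\tfrac12[\xi\cup\xi].
$$
The image of $N$ is $\Nbar+\omega_h$. So $\xi$ vanishes on
$\G_\infty=\langle\gamma_\infty\rangle$, and $\eta(\gamma_\infty^n)=n\omega_h$. If
$\omega_h=0$, then $[\xi\cup\xi]$ is trivial in $H^2(\G,\G_\infty;\F)$. But this class
is a non-zero multiple of the Poincar\'e pairing of two basis vectors of $V_h$, and
that pairing is non-degenerate on $V_h$.
\end{proof}

\subsection{Leading terms as trees}

We recall the standard description of symplectic derivations
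\cite{kontsevich,habegger-pitsch}. Let $X$ be a finite dimensional symplectic
vector space. By a {\em tree} we mean one whose internal vertices are trivalent
and cyclically oriented. A tree with $k$ leaves, decorated by
$x_1,\dots,x_k\in X$, defines the derivation
$$
x\mapsto\sum_j\langle x_j,x\rangle\,P_j
$$
of the free Lie algebra on $X$, where $P_j$ is the Lie word obtained by rooting the
tree at its $j$th leaf. This construction satisfies the antisymmetry and IHX
(Jacobi) relations. The trees span the derivations of degree $k-2$ that kill the
symplectic tensor in $\Lambda^2X$. The bracket of two trees is the sum of all ways
of gluing a leaf of one to a leaf of the other, weighted by the pairing of their
decorations.

We apply this to finite sums $X$ of the $\cC_h$, with the forms dual to the
$\omega_h$, and extend derivations by zero on the other $\cC_h$.

For even integers $w_1,\dots,w_k\ge0$, let $\T(w_1,\dots,w_k)$ be the tensor product
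of $I(w_1,\dots,w_k)$ with the span, modulo antisymmetry and IHX, of the trees with
leaves numbered $1,\dots,k$. Denote its decomposable elements by
$\langle T,\iota\rangle$. Given $M$, choose a $+1$ eigenvector of $t$ in each
$V_{g_l}^\ast$, and let $u_j$ be the one in $V_{f_j}^\ast$. Decorating the $j$th leaf
by $u_j\otimes S^{w_j}\subset\cC_{f_j}$ defines a linear map $\Phi$ from
$\T(w_1,\dots,w_k)$ to derivations.

\begin{proposition}
\label{prop:tree}
Suppose that $M$ is extremal of modular degree $k\ge3$. If $\sigma$ is a top vector
of a copy of $M$ in $\fk$, then $\sbar$ lies in the image of $\Phi$.
\end{proposition}

\begin{proof}
Write $\sigma=D+\ad b$ as in Proposition~\ref{prop:leading}. The degree $k$
component of the equation $\sigma(N)=0$ is
$$
D(N_{(2)})+[b_k,\Nbar]=0.
$$
Its $\fsl_2$-invariant component is $D(\omega)=0$. By Corollary~\ref{cor:bound},
$\sbar$ is therefore a symplectic derivation of the free Lie algebra on
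$X=\bigoplus_l\cC_{g_l}$, and so is a sum of trees decorated by elements of
$X^{\otimes k}$. By complete reducibility, we can take the decorations to be
$\fsl_2$-invariant and to have eigenvalue $i_l$ under each $t_l$. This eigenspace of
$X^{\otimes k}$ is the sum of the permutations of
$\bigotimes_j(u_j\otimes S^{w_j})$. The permutations are absorbed by renumbering the
leaves.
\end{proof}

\begin{remark}
\label{rem:sharp}
Conversely, each element of the image of $\Phi$ is the leading term of a derivation
$D+\ad b$ of $\g$ of weight $2-k$ that kills $N$. In degree $k-2+a$, where $a\ge2$,
one has to solve
$$
D(n_{\infty,a})+[b_{k-2+a},\Nbar]=z_a,
$$
where $z_a$ is determined by the previous steps and has $\bh$-eigenvalue $a-2$. When
$a=2$, this is possible because $D(\omega)=0$. When $a$ is odd, $z_a=0$. When $a\ge4$
is even, define $D(n_{\infty,a})$ to be the component of $z_a$ killed by the raising
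operator.

If the $f_j$ are distinct and $I(w_1,\dots,w_k)\neq0$, then $\Phi\neq0$. So, for every
$k\ge3$, there are non-zero derivations of modular degree $k$ and weight $2-k$ that
preserve inertia.
\end{remark}

\section{Triple Products}

We would like to write a tree as an iterated bracket of its vertices. To cut an
edge along which $S^a$ is contracted, we need a cusp form of weight $a+2$. There
are none in low weights, so we first show that small $a$ can be avoided.

\subsection{Heavy trees}

An internal edge of a tree $T$ divides its leaves into two sets. The action of
$\SL_2$ on the tensor factors in one of these sets decomposes $I(w_1,\dots,w_k)$
according to isotypic components. We say that the component belonging to $S^a$ has
{\em label} $a$ along the edge. Labels are even. The decompositions attached to
different edges commute. By the Clebsch--Gordan formula, each non-zero joint
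component is a line, spanned by the contraction of invariants attached to the
vertices. Call $\langle T,\iota\rangle$ {\em $c$-heavy} if $\iota$ lies in a joint
component all of whose labels exceed $c$.

There are three trees with four leaves. For $i\in\{1,2,3\}$, let
$L_i\subseteq I(a_1,a_2,a_3,a_4)$ be the sum of the components of label $\le c$ for
the tree in which leaves $i$ and $4$ meet at a vertex.

\begin{lemma}
\label{lem:four}
If $c\ge2$ and $a_1,a_2,a_3>4c$, then the sum of the projections
$$
I(a_1,a_2,a_3,a_4)\to L_1\oplus L_2\oplus L_3
$$
is surjective.
\end{lemma}

\begin{proof}
The projections are orthogonal for the natural non-degenerate form on the source.
So it suffices to show that if $\phi_i\in L_i$ and $\phi_1+\phi_2+\phi_3=0$, then every
$\phi_i$ is zero. We use the Jacobian argument familiar from the Mason--Stothers
theorem.

Regard invariants as polynomials in four vectors $v_1,\dots,v_4\in\F^2$, of degree
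$a_i$ in $v_i$. Set $v_4=(1,0)$ and $v_i=(x_i,1)$ for $i\le3$. This embeds them in the
space of binary forms of degree
$$
n=(a_1+a_2+a_3-a_4)/2
$$
in the differences of $x_1,x_2,x_3$.

Suppose that $\phi_3\neq0$. The components $S^a$ of $S^{a_1}\otimes S^{a_2}$ with
$a\le c$ are divisible by $\det(v_1,v_2)^p$ for an integer $p\ge(a_1+a_2-c)/2$. One of
them also occurs in $S^{a_3}\otimes S^{a_4}$, so $|a_3-a_4|\le c$. It follows that
$n\ge p\ge n-c$ and $n>7c/2\ge 3c+1$. The same applies to $\phi_1$ and $\phi_2$.

So, if the $\phi_i$ are not all zero, then $n>3c+1$ and each $\phi_i$ is divisible by
$X_i^{n-c}$, where
$$
X_1=x_2-x_3,\quad X_2=x_3-x_1,\quad X_3=x_1-x_2.
$$
The Jacobians of any two of the $\phi_i$ agree up to sign. This form has degree
$2n-2$ and is divisible by $(X_1X_2X_3)^{n-c-1}$, which has larger degree. It
therefore vanishes, and the $\phi_i$ are multiples of a single form of degree $n$.
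Since $2(n-c)>n$, at most one of them is non-zero. This is impossible, as their sum
is zero.
\end{proof}

\begin{lemma}
\label{lem:heavy}
If $k\ge3$, $c\ge2$ and $w_j>4^{k-3}c$ for all $j$, then $\T(w_1,\dots,w_k)$ is spanned
by $c$-heavy elements.
\end{lemma}

\begin{proof}
We use induction on $k$. When $k=3$ there are no internal edges. Suppose that
$k\ge4$ and set $c'=4^{k-4}c$.

The IHX relation expresses each tree in terms of trees whose internal vertices lie
on a path. So it suffices to consider $\langle T,\iota\rangle$, where $T$ has an
internal edge that meets three leaves, say $1,2,3$, and one further edge. By
decomposing along that further edge, we may assume that $\iota$ is the contraction of
some $\iota'\in I(w_1,w_2,w_3,a)$ with some $\iota''\in I(a,w_4,\dots,w_k)$. We suppress
$\iota''$ from the notation.

Let $T_1+T_2+T_3=0$ be the IHX relation at the chosen internal edge, numbered as in
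Lemma~\ref{lem:four}, with $T=T_3$. Apply that lemma with $c'$ in place of $c$. It
gives an invariant $\kappa$ whose projections to $L_1$ and $L_2$ vanish and whose
projection to $L_3$ equals that of $\iota'$. Then
$$
\langle T_3,\iota'\rangle=\langle T_3,\iota'-\kappa\rangle
-\langle T_1,\kappa\rangle-\langle T_2,\kappa\rangle.
$$
The right hand side is a sum of elements in which two leaves meet at a vertex whose
third edge has a label $>c'$. Each of these is obtained by grafting that vertex onto
a leaf of an element with $k-1$ leaves, all of whose leaf labels exceed $c'$.
Grafting respects antisymmetry and IHX, so the inductive hypothesis completes the
proof.
\end{proof}

\subsection{Heavy trees are commutators}

A {\em tripod} is a derivation defined by the tree with three leaves and a
decoration $(u\otimes u'\otimes u'')\otimes\iota$, where $u\in V_f^\ast$,
$u'\in V_g^\ast$, $u''\in V_h^\ast$ and $\iota\in I(w(f),w(g),w(h))$.

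\begin{lemma}
\label{lem:tripod}
Suppose that every balanced triple product occurs in level $1$. Consider a tripod
in which either $f,g,h$ are distinct, or $f=g\neq h$ and $u=u'$. Then there is an
element of $\fk$ of weight $-1$ that raises degrees by at least $1$, and whose
component of degree $1$ restricts to this tripod on $\cC$.
\end{lemma}

\begin{proof}
We may assume that the tripod is non-zero. Then $\iota\neq0$, so $w(f),w(g),w(h)$
satisfy the triangle inequalities. In the second case, the antisymmetry relation
forces $\iota$ to be alternating in its first two factors. This means that
$w(h)\equiv2\bmod4$. In both cases the forms define a balanced triple product $M'$.

By hypothesis, $\fk$ contains a copy of $M'$. The space $\T(w(f),w(g),w(h))$ is one
dimensional. So, by Corollary~\ref{cor:bound} and Proposition~\ref{prop:tree}, the
leading term of a top vector of $M'$ is a non-zero multiple of the tripod decorated
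by $+1$ eigenvectors. The ideals $\fs_f,\fs_g,\fs_h$ preserve $\fk$, weights and
degrees. Under their action, this tripod generates a module that contains all
tripods of the given kind.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:two}]
Set $c=24k$. For every even $a>c$, there are at least $2k-2$ eigenforms of weight
$a+2$.

Let $\langle T,\iota\rangle$ be a $c$-heavy element of $\T(w_1,\dots,w_k)$. Write
$\iota$ as the contraction of invariants $\iota_v$ attached to the $k-2$ vertices of
$T$. For each of the $k-3$ internal edges $e$, choose an eigenform $h_e$ such that
$w(h_e)$ is the label of $e$. We can choose them distinct from each other and from
$f_1,\dots,f_k$. Assign the two vectors of a basis of $V_{h_e}^\ast$ to the two ends
of $e$, and assign $u_j$ to the $j$th leaf. Together with $\iota_v$, these vectors
define a tripod $\tau_v$ for each vertex $v$.

Order the vertices so that each one after the first is adjacent to an earlier one.
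Decorations belonging to different eigenforms are orthogonal. So are the
decorations of two leaves that carry the same vector $u_j$. The only non-zero
pairings are thus those between the two ends of an internal edge. Consequently
$$
[\tau_{v_{k-2}},[\dots,[\tau_{v_2},\tau_{v_1}]\dots]]
=\lambda\,\Phi\langle T,\iota\rangle,\qquad \lambda\in\F^\times.
$$
Since $k\ge4$, each vertex meets an internal edge, and Lemma~\ref{lem:tripod}
applies to each $\tau_v$. Form the same iterated bracket of their lifts to $\fk$.
This is an element of $[\fk,\fk]$ of weight $2-k$ and $t$-eigenvalue $k$. Its leading
term is $\lambda\,\Phi\langle T,\iota\rangle$.

Now let $\sigma$ be a top vector of any copy of $M$ in $\fk$. By
Proposition~\ref{prop:tree}, Lemma~\ref{lem:heavy} and the previous paragraph, there
is $\sigma'\in[\fk,\fk]$ with the same weight, $t$-eigenvalue and leading term as
$\sigma$. Proposition~\ref{prop:leading} implies that $\sigma=\sigma'$. So every copy of
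$M$ in $\fk$ lies in $[\fk,\fk]$, and $\Hom_R(H_1(\fk),M)=0$. The theorem follows from
(\ref{eqn:ext}).
\end{proof}

\appendix

\section{Other Realizations}

In level $1$, the proofs of non-occurrence use only three properties of the
tannakian group $\A$ that acts on $\cG$:
\begin{enumerate}
\item the isomorphism (\ref{eqn:h1}) is equivariant, $H=\F\oplus\F(-1)$, and the
constituents of $H^1(\G,S^w)$ are among the $V_f$ with $w(f)=w$ and $\F(-w-1)$, with
their usual weights;
\item the line spanned by $N$ is a copy of $\F(1)$;
\item the conclusion of Lemma~\ref{lem:indep} holds.
\end{enumerate}
The first two hold in the Betti and de~Rham realizations
\cite{hain:modular,brown:mmv}.

The third holds in any category of systems of realizations that has an $\ell$-adic
component. Its tannakian group contains the Zariski closure of the Galois image, so
it acts on $V_f$ through a group that contains $\SL(V_f)$. An isomorphism
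$\fsl(V_f)\cong\fsl(V_g)$ in the category is Galois equivariant, which forces $f=g$ as
before. So the non-occurrence statements of Theorems~\ref{thm:one} and
\ref{thm:two} hold in level $1$ in every such category in which the first two
properties hold.

For the Betti and de~Rham realizations alone, the third property asserts that the
Hodge structures $V_f$ have no unexpected endomorphisms or isomorphisms. This is
expected, and it is what makes the modular degree an invariant of $M$ in that
category. We do not know how to prove it, so our results there are conditional on
it.

\end{document}
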